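# Snake Domains as an Equilibrium State of Canted Kagome Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kao, Chern and Kao found long-lived snake domains in canted kagome ice and attributed them to metastability at a first-order transition between stripe and vortex order. We show that the snakes are an equilibrium state. We first prove the ground-state phase diagram and classify all ground states on the stripe–vortex boundary. We then obtain the low-temperature free energy near that boundary in closed form, with an error bound that includes all monopole configurations. The snake density passes through every value between those of the two crystals, and any jump in magnetization is exponentially small in $1/T$. In the low-temperature limit the snake edges follow the discrete sine process, both Bragg peaks vanish, and an incommensurate singularity replaces them.

## I. Introduction

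A [111] field reduces pyrochlore spin ice to kagome layers whose low-energy states are dimer coverings of the honeycomb lattice [1,2]. Tilting the field distinguishes one dimer orientation and can drive a Kasteleyn transition [2,3]. Further-neighbor interactions favor stripe order under tilt [4], although neutron scattering on Ho$_2$Ti$_2$O$_7$ shows no corresponding Bragg peak [5].

Kao, Chern and Kao [6] addressed this problem with a kagome model of canted moments. Their phase diagram compares the energies of four states found by Monte Carlo simulation. Near the boundary between the stripe and vortex states they observed winding snake domains, with frozen interiors and fluctuating monopole pairs on their edges. They argued that the transition is first order because the two order parameters are incompatible, and they interpreted the snakes as metastable mixtures. Later work on further-neighbor kagome Ising models treats zero or uniform fields [7–9]. We know of no solution for the tilted-field boundary.

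Another possibility is a liquid of domain walls [10]. Villain and Bak [11] described such a liquid in the axial next-nearest-neighbor Ising model by a free-fermion approximation, and related wall theories apply to triangular Ising antiferromagnets [12]. Closest to our picture is the hard-boson chain of Fendley, Sengupta and Sachdev [13]. They studied competing periods 2 and 3 through sequences of spacings 2 and 3, using perturbation theory and the Bethe ansatz. The spacing representation and the idea of walls as fermions come from these works.

In this paper we show that canted kagome ice has this structure, and we derive the fermion description from the full spin Hamiltonian with rigorous error bounds. Neither the ice rule nor the absence of dislocations is assumed. The hypotheses hold for the couplings of the field quench in Ref. [6].

Section II rewrites the model as a gas of columns. Section III determines the ground states, and Sec. IV the free energy. Section V gives the density, widths, scattering and flip rates of the snakes. Section VI states what remains open.

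## II. The Model

The Hamiltonian of Ref. [6] is

$$
\mathcal H=\sum_{\alpha\in\{1,2,3a,3b\}}J_\alpha\sum_{\langle ij\rangle_\alpha}\sigma_i\sigma_j+\frac{h_\perp}{3}\sum_i\sigma_i+\frac{\sqrt2\,h_\parallel}{3}\Big(\sum_{\rm stripe}\sigma_i-2\sum_{\rm kink}\sigma_i\Big).
\tag{1}
$$

The kink spins form the sublattice selected by $h_\parallel$, and the stripe spins form the other two. We call a spin with $\sigma=+1$ a dimer on the dual honeycomb lattice. Dimers may overlap. A triangle with zero or three dimers carries a triple charge.

Draw the honeycomb lattice as a brick wall with vertices $(x+\frac12,y)$. The stripe spins become occupation numbers $s(x,y)\in\{0,1\}$ on a square lattice. The kink spins sit on the vertical edges, at the centers $(x+\frac12,y+\frac12)$ of the *black* plaquettes, those with $x+y$ even. The other plaquettes are *white*. A black plaquette has four *corners*, in columns $x$ and $x+1$. It also has four *flanks*, in columns $x-1$ and $x+2$ of the same two rows. The bonds are as follows.

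- $J_1$ joins adjacent sites in a row, and a kink site to its corners.
- $J_2$ joins adjacent sites in a column, and a kink site to its flanks.
- $J_{3a}$ joins sites two apart in a row, diagonals of black plaquettes, and diagonally adjacent kink sites.
- $J_{3b}$ joins diagonals of white plaquettes, and kink sites two apart horizontally.

We use an $M\times N$ torus with $6\mid M$ and $N$ even. It has $\Omega=MN$ triangles. Define the following counts.

| Symbol | Objects counted |
|---|---|
| $N_s,\ N_v,\ N_3$ | stripe dimers, kink dimers, triple charges |
| $N_{11},\ N_{00},\ N_{1*1}$ | these words in the rows, with $*$ arbitrary |
| $G$ | words 000 and 111 |
| $B$ | column ends, where $s(x,y)\ne s(x,y+1)$ |
| $I,\ O$ | occupied corners and empty flanks of kink dimers |
| $O'$ | occupied flanks of empty kink sites |
| $D_\bullet,\ D_\circ$ | doubly occupied black and white diagonals |
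| $V_a,\ V_b$ | $3a$ and $3b$ pairs of kink dimers |

Set $U=4J_1$, $a=-4J_2$, $b=4J_{3a}$ and $c=4J_{3b}$. On the $J_2$ bonds use $-ss'=\frac12|s-s'|-\frac12(s+s')$, and $-vs=v(1-s)-v$ for a kink occupation $v$. Measured from the saturated state, Eq. (1) becomes

$$
\mathcal H=U(N_{11}+I)+bN_{1*1}+\tfrac a2B+aO+b(D_\bullet+V_a)+c(D_\circ+V_b)-\nu N_s-\varepsilon N_v,
\tag{2}
$$

where

$$
\begin{aligned}
\nu&=8J_1+4J_2+8J_{3a}+4J_{3b}-\tfrac23h_\perp-\tfrac{2\sqrt2}3h_\parallel,\\
\varepsilon&=8J_1-8J_2+8J_{3a}+4J_{3b}-\tfrac23h_\perp+\tfrac{4\sqrt2}3h_\parallel .
\end{aligned}
\tag{3}
$$

A *gap* is the distance between successive dimers in a row. A word is *legal* if it contains neither 11 nor 000, so that its gaps are 2 or 3. A *slot* is a black plaquette with $I=O=0$ when occupied; both of its rows read 1001. A kink dimer outside a slot is a *stray*. Two slots are never $3a$ or $3b$ neighbors, since their words would conflict.

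We write $x_\pm=\max(\pm x,0)$ and $\Delta=\nu-3b-\varepsilon_+$.

## III. Ground States

Consider configurations of straight columns, with $s$ independent of $y$. The stripe state has all gaps 2. The vortex state has all gaps 3 and all slots filled. The defected vortex (d-vortex) state has all gaps 3 and all slots empty. The saturated state has no dimers.

**Theorem 1.** *Assume $b\ge0$, $a>c_-$, $h_\parallel\le0$ and $U>2b+c_-+(\varepsilon_++\Delta_+)/2$. In each region of the table, the named state and its translates are the only ground states. If $\Delta=0$ and $b+\varepsilon_+>0$, the ground states are exactly the straight-column configurations with gaps 2 and 3 in any order and no strays. Their slots are filled for $\varepsilon>0$, empty for $\varepsilon<0$, and arbitrary for $\varepsilon=0$.*

| State | Region | Multipliers $(\kappa,\xi,\lambda,\theta)$ |
|---|---|---|
| stripe | $\Delta>0$ | $(b,\ \Delta/2,\ \varepsilon_+/2,\ 0)$ |
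| vortex | $\varepsilon>0,\ \varepsilon\le\nu<\varepsilon+3b$ | $((\nu-\varepsilon)/3,\ 0,\ \varepsilon/2,\ 0)$ |
| vortex | $-\varepsilon/2<\nu<\varepsilon$ | $(0,\ 0,\ (\varepsilon+2\nu)/6,\ (\varepsilon-\nu)/6)$ |
| d-vortex | $\varepsilon<0,\ 0<\nu<3b$ | $(\nu/3,\ 0,\ 0,\ 0)$ |
| saturated | $\nu<-\varepsilon_+/2$ | $(0,\ 0,\ 0,\ \varepsilon_+/4)$ |

*Proof.* We follow Kanamori's method of counting inequalities [14]. Expanding the indicator functions gives

$$
\begin{aligned}
G&=\Omega-3N_s+2N_{11}+N_{1*1},& N_{00}&=\Omega-2N_s+N_{11},\\
N_3&=\Omega-2N_s-2N_v+N_{11}+I,& O'&=O+2N_s-4N_v .
\end{aligned}
\tag{4}
$$

Hence, for any four multipliers,

$$
\begin{aligned}
\mathcal H+(\kappa+\xi+\lambda)\Omega={}&(U-\lambda-2\kappa-\xi)N_{11}+(U-\lambda)I+\tfrac a2B+(a-\theta)O\\
&+(b-\kappa)N_{1*1}+\kappa G+\xi N_{00}+\lambda N_3+\theta O'\\
&+b(D_\bullet+V_a)+c(D_\circ+V_b)\\
&+(3\kappa+2\xi+2\lambda-2\theta-\nu)N_s+(2\lambda+4\theta-\varepsilon)N_v .
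\end{aligned}
\tag{5}
$$

Negative $c$ is controlled by

$$
D_\circ\le N_{11}+B/2,\qquad V_b\le(I+O)/4 .
\tag{6}
$$

For the first bound, let a plaquette have $s_1,s_2$ below $s_3,s_4$. Then

$$s_1s_4+s_2s_3=s_1s_2+s_3s_4-(s_1-s_3)(s_2-s_4).$$

The last product vanishes unless both sides are column ends, and each square-lattice bond borders one white plaquette. For the second bound, each of the four sites between a $3b$ pair of kink dimers is a corner of one and a flank of the other. It therefore contributes to $I$ or $O$, and no contribution is used twice.

Insert the multipliers from the table. Since $h_\parallel\le0$ means $\varepsilon-\nu\le3a$, we have $\theta\le a/2$. After Eq. (6) is applied, all coefficients are nonnegative, and those of $N_{11},I,B,O$ are positive. The right side of Eq. (5) vanishes on the named state, so that state is a ground state.

Every ground state thus has $N_{11}=I=B=O=0$. It consists of straight, nonadjacent columns and has no strays. The remaining positive coefficients finish the classification.

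- In the stripe region, $N_{00}=0$ forces all gaps to be 2.
- In the vortex region, $N_3=0$ forces gaps of at most 3 and filled slots. Gap 2 is excluded by $N_{1*1}=0$ in the first case and by $O'=0$ in the second.
- In the d-vortex region, $G=N_{1*1}=N_v=0$.
- In the saturated region, $N_s=0$, and so there are no slots.

For $\Delta=0$ use the first line of the table. The surviving terms are $bG+\frac12\varepsilon_+N_3+\varepsilon_-N_v$, which vanish exactly on the stated configurations. ∎

A vertical line of 3-gaps is a *snake edge*, and a snake has two of them. On the boundary $\Delta=0$, the number of column patterns is the Perrin number, which satisfies $p_M=p_{M-2}+p_{M-3}$ and grows as $1.3247^M$.

Replacing the gaps $2,2,2$ by $3,3$ with filled slots costs, per row,

$$
\Delta E_s=\nu-3b-\varepsilon=12J_2-12J_{3a}-2\sqrt2\,h_\parallel ,
$$

in agreement with Ref. [6]. Emptying a slot creates a monopole pair and costs $\varepsilon$. The edge energy printed as Eq. (11) of Ref. [6] equals $\nu-b$ instead, which is the energy per cell of the saturated state above the stripe state.

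## IV. Low-Temperature Free Energy

From now on, $(U,a,b,c,\varepsilon)$ ranges over a compact set on which

$$
b\ge0,\qquad a>2b+3c_-,\qquad U-\tfrac12\varepsilon_+>3b+2c_-,\qquad \max(\varepsilon,\,b-c_+)>0 .
\tag{7}
$$

For the couplings $(J_1,J_2,J_{3a},J_{3b})=(1,-\frac13,0.05,0)$ of Ref. [6], these conditions hold on the stripe–vortex boundary for $h_\perp>1.8$. They also hold at the triple point $h_\perp=12$ and on the stripe–d-vortex boundary. For $J_{3a}=J_{3b}=0$ and $J_2<0$, they hold for all $0<h_\perp<12J_1$ on the stripe–vortex boundary.

With $\beta=1/T$, define

$$
t_\bullet=e^{-\beta(a+b)},\qquad t_\circ=\frac{e^{-\beta(a+c)}}{1+e^{\beta\varepsilon}},\qquad t=\frac{t_\bullet+t_\circ}2,
$$

$$
u=\beta\Delta E_s-\ln(1+e^{-\beta\varepsilon}),\qquad w=u/t .
\tag{8}
$$

Here $Tu$ is the free energy per row of a straight snake, including the entropy of its monopole pairs. With $K=a+\min(b,c+\varepsilon_+)$, we have $\frac14e^{-\beta K}\le t\le e^{-\beta K}$.

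**Theorem 2.** *There is $\delta>0$ such that, with $\eta=e^{-\beta\delta/2}$, the pressure $p=\lim\Omega^{-1}\ln Z$ satisfies*

$$
p=p_0+t\,\varphi(w)+O(t\eta),\qquad p_0=\beta b+\tfrac12\ln(1+e^{\beta\varepsilon}),
\tag{9}
$$

$$
\varphi(w)=\max_{0\le\rho\le1}\frac{w+\frac2\pi\sin\pi\rho}{2+\rho}.
\tag{10}
$$

*The estimate holds for small $T$, uniformly on the compact set and for $w$ in any fixed bounded interval.*

The thermodynamic limit is taken at fixed $T$, so defects of every kind are present at positive density. The proof compares the system from both sides with independent strips of width about $\eta/t$. These are wide enough for their boundaries to be negligible, and narrow enough for defects to occur one at a time.

### A. Summing over the slots

Use Eq. (5) with multipliers $(b,0,\lambda,0)$ and $\lambda=\varepsilon_+/2$. For an upper bound on $Z$, drop $bV_a$, replace $cV_b$ by $-c_-(I+O)/4$, and drop the cost $\varepsilon_-$ of strays. Each slot then appears only in $\lambda N_3+\varepsilon_-N_v$. Summing over it gives $\zeta=1+e^{-\beta|\varepsilon|}$.

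The middle vertex of a word 1001 has one vertical edge. Call the word *unmatched* if this edge is not a slot, and let $W$ count the unmatched words. The number of slots is at most

$$\tfrac12(N_{00}-W)=\tfrac12(\Omega-2N_s+N_{11}-W).$$

Since $u=\beta\Delta-\ln\zeta$, we obtain

$$
Z\le e^{p_0\Omega}\sum_{s,\ \rm strays}e^{uN_s-S},
\tag{11}
$$

$$
\begin{aligned}
S=\beta\big[&(U-\lambda-2b)N_{11}+bG+(U-\lambda-\tfrac{c_-}4)I+(a-\tfrac{c_-}4)O\\
&+\tfrac a2B+bD_\bullet+cD_\circ+\lambda N_3'\big]+\tfrac12(W-N_{11})\ln\zeta .
\end{aligned}
\tag{12}
$$

Here $N_3'$ counts triple charges whose vertical edge is not a slot. If all rows are legal and there are no strays, nothing has been discarded and the weight in Eq. (11) is exact.

### B. Defects

A *defect* is a column end, a stray, or a *row defect*, meaning a word 11 or 000. Link two defects if their centers are within sup-distance $R=10$, and call the connected components *clusters*. Every nonzero local term of $S$ lies within distance 3 of a defect. Thus $S=\sum_\Gamma S(\Gamma)$ over clusters.

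We need one observation:

> (∗) If two rows differ at a site but agree at both of its neighbors, one of them has a row defect containing that site.

Indeed, an occupied neighbor gives 11 in one row, while two empty neighbors give 000 in the other.

A *step* is a cluster consisting of just two horizontally adjacent column ends. Both rows are locally legal, so a step is the move

$$101001\leftrightarrow100101,$$

which exchanges a 2-gap and a 3-gap.

On a black plaquette a step has $B=2$ and $D_\bullet=1$, so its weight is $t_\bullet$. On a white plaquette it has $B=2$ and $D_\circ=1$. Both of its words 1001 are then unmatched, so $W=N_3'=2$. Its weight is $e^{-\beta(a+c+\varepsilon_+)}/\zeta=t_\circ$.

**Lemma.** *There is $0<\delta\le K/4$ such that, for small $T$ on large tori, every cluster other than a step satisfies*

$$
S(\Gamma)\ge|\Gamma|+\beta\max(K+\delta,\ \delta|\Gamma|).
\tag{13}
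$$

*Proof.* The first bound in Eq. (6) holds plaquette by plaquette, and hence within each cluster. After it is applied, each word 11 and each column end has positive cost. A stray has $I+O\ge1$, and by Eq. (7) it costs more than $b+c_-$.

A word 000 costs $b$. Its left inner vertex is either counted in $N_3'$ or covered by a stray. Since $b+\lambda>0$, we get $S(\Gamma)\ge\beta\delta_0|\Gamma|$ for some $\delta_0>0$ and small $T$.

It remains to treat clusters of bounded size. These do not wind around a large torus. It suffices to show that the bracket in Eq. (12) exceeds $K$, where $K\le a+b$. There are three cases.

1. *At least three ends.* They cost at least $\frac32(a-c_-)>a+b$.

2. *At most two ends, and a row defect.* A row defect repeats in successive rows until it meets an end. There is therefore one end above it and one below. As the ends lie at different heights, $D_\circ\le N_{11}$, and they cost $a$. A word 11 adds at least $U-\lambda-2b-c_->b$, and a stray adds more than $b$. If neither occurs, there is a word 000 with two triple charges inside it. The total is then at least $a+b+\varepsilon_+=K+\max(\varepsilon_+,b-c)>K$.

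3. *At most two ends, and no row defect.* By (∗), there are two adjacent ends or none. The cluster is not a step, so it contains a stray. With two ends, the cost exceeds $(a-c_-)+(b+c_-)$. With none, the stray lies between two copies of 0010, 0100, 0101 or 1010. Then $I,O\ge2$, and the cost exceeds $2a>a+b$.

These strict inequalities are uniform on the compact set. Taking $\delta$ small and $\beta$ large gives Eq. (13). ∎

### C. Fermions in a strip

Let $\ell=\lfloor\eta/t\rfloor$. Note that $t\le\eta^2$. On legal words of length $\ell+O(1)$, let $\hat N$ count dimers and let $A$ be the adjacency matrix of the step move. Write $\Lambda(\cdot)$ for the largest eigenvalue.

The matrix $A$ preserves the first and last dimers, the number $d$ of gaps, and the number $d_3$ of 3-gaps. Here $2d+d_3=\ell+O(1)$. Regard the gaps as sites and the 3-gaps as particles. By the Jordan–Wigner transformation, $A$ is then nearest-neighbor hopping of free fermions on an open chain. Its top eigenvalue in the sector is

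$$
\sum_{j=1}^{d_3}2\cos\frac{\pi j}{d+1}=\frac{2d}{\pi}\sin\frac{\pi d_3}{d}+O(1).
$$

Maximizing over sectors gives

$$
\Lambda(A+w\hat N)=\ell\varphi(w)+O(1).
\tag{14}
$$

This also holds when both end sites are required to be occupied.

### D. Lower bound

The limit defining $p$ exists because the interaction has finite range, so we may take $6\ell\mid M$. Fill every column $x\in\ell\mathbb Z$. Keep only configurations with legal rows and no strays in which each strip makes at most one step move between successive even rows.

The weights of these moves multiply exactly, even when the moves are close together. Each contributes 2 to $B$ and one occupied diagonal on its own plaquette. A word 1001 is unmatched only when a white move displaces one of its dimers.

A given move can occur in either of two layers, once on a black plaquette and once on a white one. The two-row transfer matrix of a strip is therefore

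$$
e^{2u\hat N}(1+2tA)=1+2t(A+w\hat N)+O(\eta^2),
\tag{15}
$$

with the error in operator norm. It is symmetric and positive definite. By Eq. (14),

$$
p\ge p_0+t\varphi(w)-O\big((t+\eta^2)/\ell\big)=p_0+t\varphi(w)-O(t\eta).
$$

### E. Upper bound

Cut the torus into vertical strips of width $\ell$. Assign each stray to one strip, ignore row defects that straddle two strips, and form clusters within each strip. Call a cluster *interior* if it is farther than $2R$ from the sides. An interior cluster is also a cluster of the full configuration. Assign the weights

$$
\omega(\Gamma)=\begin{cases}
t_\bullet\text{ or }t_\circ,&\text{interior steps},\\
e^{-\beta\max(K+\delta,\,\delta|\Gamma|)},&\text{other interior clusters},\\
e^{-\beta\delta|\Gamma|},&\text{all remaining clusters}.
\end{cases}
$$

The Lemma gives $e^{-S}\le\prod\omega(\Gamma)$. We may now sum over the strips independently.

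Let $X$ be the sum of $8^{R|\Gamma|}\omega(\Gamma)$ over all possible clusters of a strip that have a defect in a given layer of height two. Let $Y$ be the same sum without interior steps. The number of clusters of size $k$ through a given point grows at most exponentially in $k$. Hence

$$
X=O(\ell t+e^{-\beta\delta})=O(\eta),\qquad Y=O(\ell te^{-\beta\delta}+e^{-\beta\delta})=O(\eta^2).
\tag{16}
$$

Call an even row of the strip a *cut* if it contains no row defect and no link crosses it. A cut carries a legal word. Let $\mathcal T_k$ be the matrix of total weights, including $e^{uN_s}$, of segments of height $2k$ between successive cuts. A segment is determined by its clusters together with either of its end words.

A cluster obstructs at most $R|\Gamma|$ even rows, and a step obstructs none. For $k\ge2$, a segment therefore has at least $(k-1)/R$ defects and at least one cluster counted in $Y$. All row and column sums of $\mathcal T_k$, and hence its norm, are at most

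$$
e^{2k|u|\ell}\,8^{1-k}\,kY\,e^{kX}.
$$

Since $|u|\ell=O(\eta)$, it follows that $\sum_{k\ge2}2^k\|\mathcal T_k\|=O(\eta^2)$.

In $\mathcal T_1$, the terms with no cluster or with one interior step are bounded entrywise by Eq. (15). The other terms have norm $O(Y+X^2)$. Consequently

$$
z:=\|\mathcal T_1\|+\sum_{k\ge2}2^k\|\mathcal T_k\|\le1+2t\Lambda(A+w\hat N)+O(\eta^2).
\tag{17}
$$

Also $z\ge\frac12$, which implies $\sum_k\|\mathcal T_k\|z^{-k}\le1$. Summing over the positions of the cuts bounds the weight of strip configurations with a cut by $N2^\ell z^{N/2}$.

A configuration without a cut has at least $N/2R$ defects. The total weight of such configurations is at most

$$2^\ell e^{N|u|\ell}8^{-N/2}e^{NX/2}\le2^\ell z^{N/2}.$$

Letting $N\to\infty$ gives

$$p\le p_0+\frac{\ln z}{2\ell}\le p_0+t\varphi(w)+O(t\eta).$$

This proves Theorem 2. ∎

## V. The Snake Domains

Averages below refer to any translation-invariant Gibbs state, with $w$ bounded. We use a standard consequence of the variational principle [15]: adding a sum of local terms to $-\beta\mathcal H$ raises $p$ by at least the mean density of that sum.

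### A. Equation of state

Give each row defect and stray an extra factor $e$. The spare $|\Gamma|$ in Eq. (13) absorbs this factor, so the upper bound on $p$ is unchanged. Row defects and strays therefore have density $O(t\eta)$. Giving column ends the same factor multiplies step weights by $e^2$ and changes $p$ by $O(t)$. Ends therefore have density $O(t)$.

The derivative of the quotient in Eq. (10) has the sign of $g(\rho)-w$, where

$$
g(\rho)=2(2+\rho)\cos\pi\rho-\frac2\pi\sin\pi\rho .
\tag{18}
$$

Since $g'=-2\pi(2+\rho)\sin\pi\rho$, the function $g$ decreases strictly from 4 to $-6$. The maximizer $\rho(w)$ is thus unique. It equals 0 for $w\ge4$, equals 1 for $w\le-6$, and solves $g(\rho)=w$ in between. It is Hölder continuous with exponent $\frac12$, and $\varphi'=1/(2+\rho)$.

Neither $p_0$ nor $t$ depends on $\nu$, and $t\langle s\rangle$ is a subgradient of the convex function $w\mapsto p$. Difference quotients of Eq. (9) with increment $\eta^{2/3}$ give

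$$
\langle s\rangle=\frac1{2+\rho(w)}+O(\eta^{1/3}).
\tag{19}
$$

Because row defects are rare, $\rho$ is the fraction of gaps that are snake edges. Unless a stray is adjacent, the conditional probability that a slot is empty is exactly $1/(1+e^{\beta\varepsilon})$. In the notation of Ref. [6], with $n$ snakes and $m$ edge excitations on $L\times L$ cells,

$$
\frac nL=\frac{\rho}{2+\rho},\qquad \frac m{L^2}=\frac{\rho}{(2+\rho)(1+e^{\beta\varepsilon})},
\tag{20}
$$

up to $O(\eta^{1/3})$.

Both magnetizations are linear in the dimer densities. Any two coexisting Gibbs states therefore have magnetizations that differ by at most $O(e^{-\beta\delta/6})$. A first-order jump from the stripe state to the vortex state is excluded at low temperature. Instead, the snake density runs through the whole range from 0 to $\frac13$ in the window

$$
-6\,Tt<\Delta E_s-T\ln\big(1+e^{-\varepsilon/T}\big)<4\,Tt .
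\tag{21}
$$

Equation (20) also shows that the vortex and d-vortex densities are joined by a Fermi function of $\varepsilon/T$.

The logarithm in Eq. (21) is the entropic gain from the edge monopoles. It lets snakes appear on heating even where the stripe state is the unique ground state. At $\varepsilon=0$ the window lies at $\Delta E_s\simeq T\ln2$.

The quench fields of Ref. [6], $(h_\perp,h_\parallel)=(11.76,-1.68)$, give $\Delta E_s\approx0.152$ and $\varepsilon\approx0.059$. Equation (21) then places the window near $T\approx0.26J_1$, where $t\approx3\times10^{-3}$. This number is an extrapolation, since we have not evaluated the constants in the error terms. It offers an equilibrium explanation for the observation in Ref. [6] that heating makes this system more vortex-like.

### B. Widths

**Theorem 3.** *Fix $-6<w<4$ and let $T\to0$. Seen from a typical dimer, the successive gaps $g_1,g_2,\dots$ of its row converge in distribution to the discrete sine process:*

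$$
\Pr(g_{j_1}=\dots=g_{j_k}=3)\to\det\big[\mathcal K(j_\alpha-j_\gamma)\big]_{\alpha,\gamma=1}^k,\qquad \mathcal K(j)=\frac{\sin\pi\rho j}{\pi j},
\tag{22}
$$

*for distinct indices, with $\mathcal K(0)=\rho$.*

*Proof.* Let $F$ be a function of a fixed number of consecutive gaps in $\{2,3\}$. Let $\mathcal F$ be its sum over all such strings in all rows, and let $\hat F$ be the corresponding diagonal operator on strip words.

Add $ht\mathcal F$ to $-\beta\mathcal H$, with $|h|\le1$, and repeat Sec. IV E. Strings that cross strip boundaries change $p$ by $O(t/\ell)$. Within a strip, $w\hat N$ is replaced by $w\hat N+h\hat F$ in Eq. (17). Comparison with Eq. (9) gives

$$
h\frac{\langle\mathcal F\rangle}{\Omega}\le\frac{\Lambda(A+w\hat N+h\hat F)-\Lambda(A+w\hat N)}{\ell}+o(1)\le h\frac{\langle\psi|\hat F|\psi\rangle}{\ell}+o(1).
\tag{23}
$$

Here $\psi$ is a top eigenvector of the perturbed operator, chosen in a single sector. It satisfies

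$$\langle\psi|A+w\hat N|\psi\rangle\ge\ell\varphi(w)-O(|h|\ell+1).$$

Average $\psi$ over positions along the chain of gaps. Take any weak limit point as $T\to0$ and then $h\to0$. This is a translation-invariant fermion state. Its density $\rho'$ and momentum distribution $0\le f(q)\le1$ obey

$$
\frac1{2+\rho'}\Big(w+\int_{-\pi}^{\pi}2\cos q\,f(q)\frac{dq}{2\pi}\Big)\ge\varphi(w).
$$

At fixed $\rho'$, the integral is maximized only by the indicator of $|q|<\pi\rho'$. Since the maximizer in Eq. (10) is unique, $\rho'=\rho$ and $f$ is this indicator.

A state whose one-particle density matrix is a projection is the corresponding Fermi sea. Thus $\langle\psi|\hat F|\psi\rangle/\ell\to\langle F\rangle_{\rm sea}/(2+\rho)$. Using both signs of $h$ in Eq. (23) gives the same limit for $\langle\mathcal F\rangle/\Omega$. Dividing by Eq. (19) and applying Wick's theorem yields Eq. (22). ∎

Snakes of all widths have the same energy, but they are not equally likely. Let $\mathcal K_k$ be the $k\times k$ matrix $[\mathcal K(i-j)]$, and set $E_k=\det(1-\mathcal K_k)$ with $E_0=1$. By inclusion–exclusion, a domain between successive edges contains exactly $k$ columns with limiting probability

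$$
\frac{E_{k-1}-2E_k+E_{k+1}}{\rho}.
\tag{24}
$$

For the narrowest domains this equals $\rho-\sin^2(\pi\rho)/(\pi^2\rho)$. It is smaller than the value $\rho$ for independent edges, so the edges repel.

### C. Scattering

Define the Bragg amplitude of a row by

$$
\mu(q)=\limsup_{r\to\infty}\Big\langle\Big|\frac1r\sum_{x=1}^rs(x,y)e^{iqx}\Big|\Big\rangle .
$$

The stripe state has $\mu(\pi)=\frac12$, and both vortex states have $\mu(2\pi/3)=\frac13$. Inside the window, $\mu(q)\to0$ as $T\to0$ for every $q\notin2\pi\mathbb Z$.

To see this, let $x_j$ be the successive dimer positions. In the limiting process,

$$
\big\langle e^{iq(x_k-x_0)}\big\rangle=e^{2iqk}\det\big[1+(e^{iq}-1)\mathcal K_k\big].
\tag{25}
$$

The eigenvalues of $\mathcal K_k$ lie in $[0,1]$. The modulus of Eq. (25) is therefore at most $e^{-(1-\cos q)v_k}$, where

$$
v_k={\rm tr}(\mathcal K_k-\mathcal K_k^2)=2\sum_{j\ge1}\min(j,k)\,\mathcal K(j)^2\to\infty .
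$$

Hence $k^{-1}\sum_{j<k}e^{iqx_j}$ tends to zero in mean square. By the triangle inequality, $\mu(q)$ is at most the mean modulus of this block average, for every $k$. Letting $T\to0$ and then $k\to\infty$ proves the claim.

The determinant in Eq. (25) is a Toeplitz determinant whose symbol has two jumps. For $0<q<\pi$, the Fisher–Hartwig theorem [16] gives it the asymptotic form $Ce^{iq\rho k}k^{-q^2/2\pi^2}$, with $C=C(q,\rho)>0$. The terms add in phase at

$$
q_*=\frac{2\pi}{2+\rho}.
\tag{26}
$$

In the limiting process, the intensity per dimer from $k$ successive dimers at $q_*$ therefore grows as $k^{1-2/(2+\rho)^2}$.

As $\rho$ increases, $q_*$ moves along the edge of the Brillouin zone, from its center to its corner. Reference [6] found its scattering maximum between these points and attributed this to a frozen topological sector. Equation (26) shows that such a maximum also occurs in equilibrium.

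### D. Time scales

The waiting-time dynamics of Ref. [6] flips a spin at rate $\min(1,e^{-\beta\Delta E})$. By (∗), of two configurations related by flipping a stripe spin, at least one has a row defect at that site. By detailed balance, the mean flip rate is at most twice the probability of such a defect, which is $O(t\eta)$.

A slot with no adjacent stray flips at mean rate $2/(1+e^{\beta|\varepsilon|})$. For $|\varepsilon|\le K$, the edge monopoles thus fluctuate exponentially faster than the columns that confine them. Frozen interiors with active edges are a property of the equilibrium state, and by themselves they are not evidence of metastability.

## VI. Conclusion

We have proved the ground-state diagram of canted kagome ice under the conditions of Theorem 1. Under conditions (7), we have also solved the passage from stripe to vortex order asymptotically at low temperature. It proceeds through equilibrium snake states, with explicit density, width distribution and wave vector. The predictions (20), (24) and (26) contain no adjustable parameters and can be tested by magnetometry, real-space imaging and scattering.

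Several questions remain. Our bound does not exclude an exponentially small jump, and it does not resolve the singularities at fixed $T>0$. By analogy with Ref. [13], we expect rare snake ends to produce an Ising transition on the stripe side and a Pokrovsky–Talapov transition on the vortex side. A disordered region and a floating region should lie between them. We have not proved this. We have also not treated $J_{3a}<0$, or the time needed to reach equilibrium after a quench. Snakes formed well outside the window (21) can still be metastable.
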